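\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}

\title{Optimal quantile estimation: renaming instead of recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantile sketch reads $n$ integers from $\{1,\dots,U\}$ in one pass and reports ranks to within $\e n$. Gupta, Singhal, and Wu (2024) showed that this can be done deterministically in $O(\e^{-1}(\log(\e n)+\log(\e U)))$ bits, a bound now known to be optimal. Their sketch is a recursive hierarchy of about $\log^*(\e U)$ q-digests that are periodically merged into one another.

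We give a short, self-contained proof of the same theorem that needs no hierarchy. We cut the stream into blocks and summarize each with one forest of $O(\e^{-1})$ nodes. After each block, we use its forest to rename the elements of the universe, preserving their order. A block can make a large error on a query only if it shortens the name of that query, so the errors telescope.
\end{abstract}

\section{Introduction}

The median and the other quantiles of a data stream cannot be computed exactly in one pass with little memory \cite{MP80}, so one settles for approximations. The standard formulation asks for approximate ranks, from which quantiles follow by binary search.

\begin{problem}[Quantile sketch]\label{prob}
An algorithm is given $\e\in(0,1]$ and $U$, and then reads elements $x_1,\dots,x_n$ of $[U]=\{1,\dots,U\}$ one by one, without knowing $n$. At any time $t$ and for any query $x\in[U]$, it must estimate $|\{s\le t: x_s\le x\}|$ with additive error at most $\e t$.
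\end{problem}

Call $\log n+\log U$ bits a word. The classical deterministic solutions are the Greenwald--Khanna sketch \cite{GK01}, with $O(\e^{-1}\log(\e n))$ words, and the q-digest of Shrivastava, Buragohain, Agrawal, and Suri \cite{SBAS04}, with $O(\e^{-1}\log U)$ words. Gupta, Singhal, and Wu \cite{GSW24} removed the logarithmic factor.

\begin{thm}[{\cite{GSW24}}]\label{thm:main}
Problem~\ref{prob} can be solved deterministically in $O(\e^{-1}(\log(\e n)+\log(\e U)))$ bits, and hence in $O(\e^{-1})$ words.
\end{thm}

In this paper we give a simpler proof of Theorem~\ref{thm:main}. It covers all values of $n$, $U$ and $\e$, counts the working memory of every operation, and relies on no earlier result. Table~\ref{table} compares it with the original proof, which is the only other one we know.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|p{5.9cm}|p{5.2cm}}
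 & \textbf{Proof in \cite{GSW24}} & \textbf{This proof}\\ \hline
Structure & $\log^*(\e U)+1$ nested layers & a list of forests of the same kind\\ \hline
Parameters & four sequences, indexed by layer & the same for all forests in the list\\ \hline
End of a batch & move, compress, and round weights into the layer above & round the weights, and never modify the forest again\\ \hline
Error analysis & discrepancy of each merge step, then inductions over the layers & one inequality (Lemma~\ref{lem:key}), summed over the blocks\\ \hline
Short streams & two auxiliary structures & covered by the doubling step
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{table}
\end{table}

\subsection{Discussion and further directions}

\paragraph{Optimality.} Wang \cite{Wan24} proved a counting lower bound conjectured in \cite{GSW24}. As a consequence, Theorem~\ref{thm:main} is tight for deterministic algorithms when $\min\{n,U\}\gg\e^{-1}\gg1$.

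\paragraph{Mergeability.} It is asked in \cite{GSW24} whether their sketch can be made fully mergeable. We do not address this. Our names depend on the history of the stream, so two sketches will in general use different names.

\subsection{Related works}

\paragraph{What we borrow.} The forest of Section~\ref{sec:block} is essentially the optimized eager q-digest of \cite{GSW24}, itself a variant of \cite{SBAS04}. We also take from \cite{GSW24} the ideas of storing its shape in $O(1)$ bits per node, rounding prefix sums of its weights after a batch, doubling a guess for $n$, and repeating elements while the stream is short. What is new is the renaming between blocks and its analysis, which replace the recursion.

The renaming map replaces a prefix of a key by an index into a dictionary, as in Tunstall's codes \cite{Tun67} and in order-preserving string compression \cite{Ant97}. Our use of it was suggested by iterative reweighting in range searching \cite{CW89}, where a query's weight doubles each time it is crossed. Here, the neighborhood of a query doubles in length each time a node around it splits.

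\paragraph{Other quantile sketches.} Among sketches that only compare elements, the Greenwald--Khanna sketch is an optimal deterministic one \cite{CV20}, and it has been simplified in \cite{GSWY24}. The KLL sketch \cite{KLL16} is an optimal randomized one. SplineSketch \cite{LTV25} is another sketch that adapts a small set of buckets to numerical input.

\section{Preliminaries}\label{sec:prelim}

For a stream $\sigma$ of real numbers, $|\sigma|$ is its number of entries and $\rank_\sigma(p)$ is the number of entries that are at most $p$. Logarithms are binary, and inside asymptotic notation $\log z$ stands for $\max\{\log z,1\}$, as in \cite{GSW24}.

The \emph{length} $\ell(p)$ of a dyadic rational $p$ is its number of binary digits after the point, that is, the least integer $s\ge0$ for which $2^sp$ is an integer.

Two parameters are fixed throughout. Let $k$, and then $L$, be the smallest members of $\{1,2,4,\dots\}$ with
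\[
k\ge 12/\e \qquad\text{and}\qquad k2^L\ge U.
\]
Then $k=O(\e^{-1})$. Also $L=O(\log(\e U))$, because either $L=1$ or $k2^{L/2}<U$.

\section{Technical overview}

Suppose for now that $n$ is known and that $\al=n/(kL)$ is an integer. Give each $x\in[U]$ the \emph{name} $x/2^L$, a point of $(0,k]$ of length at most $L$.

\paragraph{One forest has too many counters.} An eager q-digest starts with a counter for each of the $k$ unit intervals. When a counter reaches $\al$, its interval is split into halves with fresh counters. A query lies strictly inside at most $L$ of the intervals, so the error is at most $L\al=n/k$. However, there can be about $kL$ unfinished counters, and we can only afford $O(k)$.

\paragraph{Many forests have too much error.} Instead, cut the stream into $L$ blocks of $k\al$ elements and build a separate forest for each. Every forest now has $O(k)$ nodes. Once its block is over, we can round it to $O(k)$ bits at a cost of $\al$ in error. This meets the space bound. But if all blocks concentrate near the same query, each may err there by about $L\al$, which in total is $L$ times too much.

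\paragraph{The main idea: renaming.} A finished forest has at most $2k$ leaves. We rescale the line so that each leaf has width $1/2$, and run the next block in the new coordinates. A leaf of depth $d$ is stretched by a factor of $2^{d-1}$. A query inside it has therefore suffered error about $d\al$, but its name has lost $d$ digits and gained only one. A name starts with $L$ digits and gains at most $L$ more, so the error over \emph{all} blocks is $O(L\al)$.

\section{Warm up: sketching a single block}\label{sec:block}

Fix an integer $\al\ge1$. A \emph{block} is a stream $\beta$ of at most $k\al$ dyadic rationals in $(0,k]$.

\paragraph{The forest.} Each node is an interval $v$ with a weight $W[v]$. Initially there are $k$ roots $(0,1],\dots,(k-1,k]$, of depth $0$ and weight $0$. The leaves will always partition $(0,k]$. To insert a point, we \emph{count it at} the leaf containing it, by adding $1$ to that leaf's weight. If the weight reaches $\al$, we give the leaf two children of weight $0$: its left and right halves, each open on the left and closed on the right.

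All weights are at most $\al$, and they sum to $|\beta|\le k\al$. Internal nodes have weight exactly $\al$. So there are at most $k$ internal nodes, and therefore at most $2k$ leaves.

\paragraph{The estimate and the renaming map.} List the nodes in preorder, taking the trees from left to right. Let $S(v)$ be the total weight of the nodes up to and including $v$. Given $p\in(0,k]$, let $v=(a2^{-d},(a+1)2^{-d}]$ be the leaf containing it, where $d$ is the depth of $v$ and $a$ is an integer. Let $j$ be the number of leaves to the left of $v$. Define
\[
R(p)=\al\left\lfloor \frac{S(v)}{\al}\right\rfloor
\qquad\text{and}\qquad
\varphi(p)=\frac{j+(2^dp-a)}{2}.
\]
The function $R$ is nondecreasing, and its values are multiples of $\al$ in $[0,|\beta|]$. The map $\varphi$ sends $v$ increasingly onto $(j/2,(j+1)/2]$. Since $j<2k$, it is a strictly increasing map of $(0,k]$ into itself.

For example, take $k=\al=2$ and $\beta=(\frac34,\frac34,\frac78,\frac58)$. The leaves are $(0,\frac12]$, $(\frac12,\frac34]$, $(\frac34,1]$ and $(1,2]$. The point $\frac{11}{16}$, which is near the data, gets the shorter name $\frac78$. The point $\frac{19}{16}$ gets the longer name $\frac{51}{32}$.

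\medskip
The following lemma is the heart of the proof.

\begin{lemma}[Error is paid for in digits]\label{lem:key}
For every dyadic rational $p\in(0,k]$, we have $\ell(\varphi(p))\le\ell(p)+1$ and
\[
|R(p)-\rank_\beta(p)|\le\al\bigl(\ell(p)-\ell(\varphi(p))+2\bigr).
\]
\end{lemma}

\begin{proof}
Let $v$ and $d$ be as above, and put $m=\min\{d,\ell(p)\}$. The number $2^dp$ has length $\ell(p)-m$. Adding an integer does not change a length, and halving increases it by at most one. Hence
\begin{equation}\label{eq:length}
\ell(\varphi(p))\le\ell(p)-m+1,
\end{equation}
which gives the first claim.

Nodes after $v$ in preorder contain only points greater than $p$. So $S(v)-\rank_\beta(p)$ is the number of entries greater than $p$ that were counted at nodes up to and including $v$. Those nodes lie entirely to the left of $p$, except for the $d+1$ nodes on the path from the root to $v$. Moreover, a path node of depth $e\ge\ell(p)$ contains no point greater than $p$: the only multiple of $2^{-e}$ in it is its right endpoint, which must therefore be $p$. Thus at most $\min\{d+1,\ell(p)\}\le m+1$ nodes contribute, and
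\[
0\le S(v)-\rank_\beta(p)\le(m+1)\al.
\]
Passing from $S(v)$ to $R(p)$ subtracts an amount in $[0,\al)$, so $|R(p)-\rank_\beta(p)|\le(m+1)\al$. Finally, \eqref{eq:length} says that $m+1\le\ell(p)-\ell(\varphi(p))+2$.
\end{proof}

\begin{lemma}[Storage]\label{lem:store}
The forest can be maintained in $O(k\log\al)$ bits. When the block is over, it can be \emph{frozen} into a record of at most $6k$ bits. From either form, one scan with $O(\log k+\log\al+\ell(p))$ bits of working memory finds the leaf containing $p$ and computes $R(p)$ and $\varphi(p)$.
\end{lemma}

\begin{proof}
For each of the at most $3k$ nodes, in preorder, store its weight and a bit saying whether it is a leaf. Splitting a leaf flips its bit and inserts two entries right after it. To freeze the forest, scan it and replace each weight $W[u]$ by the \emph{mark}
\[
\lfloor S(u)/\al\rfloor-\lfloor (S(u)-W[u])/\al\rfloor,
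\]
which is $0$ or $1$ because $W[u]\le\al$. The marks up to and including $v$ sum to $\lfloor S(v)/\al\rfloor$.

To find the leaf $v$ containing $p$, skip $\lceil p\rceil-1$ trees and set $z=p-\lceil p\rceil+1$. (A tree or subtree is skipped by reading until its leaves outnumber its internal nodes.) While at an internal node, double $z$. If now $z\le1$, go to the left child; otherwise subtract $1$ from $z$ and skip the left subtree to reach the right child. We arrive at $v$ with $z=2^dp-a$, and the length of $z$ never increases. Along the way we count the leaves passed, which gives $j$, and add up the weights or marks, which gives $R(p)$.
\end{proof}

\section{The \texorpdfstring{$O(\e^{-1})$}{O(1/epsilon)}-word algorithm}

We first chain $L$ blocks together to handle streams of bounded length. Sections~\ref{sec:structure}--\ref{sec:space} prove the following proposition, and Section~\ref{sec:unknown} deduces Theorem~\ref{thm:main} from it.

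\begin{prop}\label{prop:fixed}
For every integer $\al\ge1$ there is a deterministic sketch $D_\al$ that reads a stream $\sigma$ of at most $kL\al$ elements of $[U]$ using $O(k(L+\log\al))$ bits. At every moment it can evaluate a nondecreasing function $Q$ on $[U]$ whose values are multiples of $\al$ in $[0,|\sigma|]$, such that
\[
|Q(x)-\rank_\sigma(x)|\le3L\al\qquad\text{for all }x\in[U].
\]
\end{prop}

\subsection{Structure of the sketch and insertions}\label{sec:structure}

Cut the stream received so far into consecutive pieces $\sigma_1,\dots,\sigma_b$, where $b\le L$. Each has $k\al$ elements, except that the last may have fewer. Piece $i$ has its own forest, with functions $R_i$ and $\varphi_i$. The block $\beta_i$ inserted into this forest is $\sigma_i$ with each element $x$ replaced by its \emph{$i$-th name} $p_i(x)\in(0,k]$, where
\begin{equation}\label{eq:names}
p_1(x)=x/2^L,\qquad p_{i+1}(x)=\varphi_i(p_i(x)).
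\end{equation}
The sketch stores forests $1,\dots,b-1$ in frozen form, and forest $b$ with its weights. Names are not stored; we recompute them from \eqref{eq:names} when they are needed. Initially $b=1$. To insert $x$:
\begin{enumerate}
\item If forest $b$ has total weight $k\al$, freeze it, increase $b$ by one, and start a new forest.
\item Compute $p_b(x)$ from the frozen records and insert it into forest $b$.
\end{enumerate}
The map $p_b$ depends only on frozen forests, so it stays fixed while piece $b$ is read.

\subsection{Answering queries}

On query $x$ we return
\[
Q(x)=\sum_{i=1}^b R_i(p_i(x)),
\]
where $R_b$ and $\varphi_b$ refer to forest $b$ in its present state. Every $p_i$ is strictly increasing. Hence $Q$ is nondecreasing, and $\rank_{\sigma_i}(x)=\rank_{\beta_i}(p_i(x))$. The values of $Q$ are multiples of $\al$ between $0$ and $\sum_i|\beta_i|=|\sigma|$. By Lemma~\ref{lem:key},
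\[
|Q(x)-\rank_\sigma(x)|
\le\al\sum_{i=1}^b\bigl(\ell(p_i(x))-\ell(p_{i+1}(x))+2\bigr)
\le\al\bigl(\ell(p_1(x))+2b\bigr)\le3L\al.
\]

\subsection{Space complexity}\label{sec:space}

By Lemma~\ref{lem:store}, the frozen records take at most $6kL$ bits and the current forest takes $O(k\log\al)$ bits. An operation scans the forests in order, carrying one name and one running sum. By Lemma~\ref{lem:key} the name has length at most $L+b\le2L$, and the sum is at most $kL\al$. So the working memory is $O(\log k+L+\log\al)$ bits. This proves Proposition~\ref{prop:fixed}. \qed

\subsection{Removing assumptions about \texorpdfstring{$n$}{n}}\label{sec:unknown}

Whenever the length of the stream doubles, we pour the old sketch into a new one. While the stream is short, we insert each element several times so that $\al$ can be an integer.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\pi_t=(x_1,\dots,x_t)$. For $N=1,2,4,\dots$, \emph{stage $N$} consists of the times $t$ with $N/2<t\le N$. In this stage put
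\[
c=\max\Bigl\{1,\frac{2kL}{N}\Bigr\},\qquad
\al=\frac{cN}{kL}=\max\Bigl\{\frac{N}{kL},2\Bigr\}.
\]
Since $k$, $L$ and $N$ are powers of two, $c$ and $\al/2$ are integers. The stage uses a new sketch $D_\al$, which has room for $cN$ elements. We insert each arriving element $c$ times, and we answer a query $x$ with $Q(x)/c$.\footnote{If integer answers are wanted, run the algorithm with $\e/2$ and round to the nearest integer. This at most doubles the error, since the true rank is an integer.} The answers are thus multiples of $\al/c=N/(kL)$.

If $N\ge2$, we first load the new sketch as follows. Let $E(x)$ be the previous stage's answer to $x$ at time $N/2$, and let $E(0)=0$. For $x=1,\dots,U$, insert $c\,(E(x)-E(x-1))$ copies of $x$, and then discard the old sketch. These counts are nonnegative integers, because $E$ is nondecreasing and $cE(x)$ is a multiple of $cN/(2kL)=\al/2$.

Let $\sigma$ be everything inserted into the sketch of stage $N$ up to a time $t$ in that stage. We show by induction over the stages that
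\begin{equation}\label{eq:inv}
|\sigma|\le ct\qquad\text{and}\qquad |Q(x)/c-\rank_{\pi_t}(x)|\le 6N/k\quad\text{for all }x\in[U].
\end{equation}
The first bound guarantees that the sketch does not overflow, and then Proposition~\ref{prop:fixed} gives
\begin{equation}\label{eq:stage}
|Q(x)/c-\rank_\sigma(x)/c|\le 3L\al/c=3N/k.
\end{equation}
For $N=1$, the stream $\sigma$ consists of $c$ copies of $x_1$, so \eqref{eq:inv} holds. For $N\ge2$, the first bound for the previous stage gives $E(U)\le N/2$, so $|\sigma|=cE(U)+c(t-N/2)\le ct$. By construction,
\[
\rank_\sigma(x)/c-\rank_{\pi_t}(x)=E(x)-\rank_{\pi_{N/2}}(x).
\]
By induction, the right side is at most $6(N/2)/k=3N/k$ in absolute value. Together with \eqref{eq:stage}, this proves \eqref{eq:inv}. Since $N<2t$, every answer has error less than $12t/k\le\e t$.

At most two sketches exist at once, and each has $\al\le\max\{2n/k,2\}\le\max\{\e n,2\}$. Apart from them we keep $O(1)$ integers, each of size $O(kL\al+k2^L)$. The total space is therefore $O(k(L+\log(\e n)))=O(\e^{-1}(\log(\e U)+\log(\e n)))$ bits.
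\end{proof}

\subsection{Runtime}

Theorem~\ref{thm:main} concerns only space, but the algorithm can also be made efficient. Consider a word RAM with $O(k)$ words of memory, and assume $k\le U$ (otherwise exact counts fit). Computing a name or answering a query takes $O(kL)$ time.

To speed up insertions, store with each leaf of the current forest the largest $x$ whose name lies in that leaf or to its left, or $0$ if there is none. An insertion then finds its leaf by binary search in $O(\log k)$ time. The value for a new leaf is found by binary search over $[U]$ in $O(kL\log U)$ time, which also covers the cost of shifting the arrays. A stage creates at most $3kL$ nodes. Likewise, $E$ has at most $kL$ jumps, and we can find each by binary search instead of looping over $[U]$. Stage $N$ makes at most $N+2kL$ insertions into its sketch. Summing over the stages, the whole stream is processed in time
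\[
O(n\log k+k^2L^2\log U\log n).
\]
This is $O(\log(1/\e))$ per element once $n/\log n\ge\e^{-2}\log^3U$. The same amortized insertion time is obtained in \cite{GSW24} under a similar assumption on $n$.

\end{document}
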